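\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Divergence, Oscillation and Last Exit Times\\ for Random Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi_0,\xi_1,\ldots$ be i.i.d.\ copies of a nonconstant random variable
$\xi$, and suppose that $f(z):=\sum_{n\ge0}\xi_nz^n$ converges in the unit
disk. Without any further assumption, we decide for each radius of the disk
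whether $f$ tends to infinity or oscillates along it.

For real $\xi$ and $x\uparrow1$, we prove that $f(x)$ oscillates whenever
$\E\xi=0$, and we give a necessary and sufficient integral test for
$f(x)\to\infty$ when $\E|\xi|=\infty$. The test differs from Erickson's test
for random walks: the series may tend to infinity while
$\xi_0+\ldots+\xi_n$ oscillates. We also characterize the finiteness of power
moments of the last exit time from, and the number of visits to, the negative
half-line. In all genuinely planar cases, the series escapes at rate at least
$(1-|z|)^{-1/2}$, up to logarithms. Finally, when the radius of convergence is
zero, we give an integral test for the partial sums.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the theorems of Chung and Fuchs, Kesten and Erickson, one can tell from the
step distribution of any real random walk whether it drifts to $+\infty$,
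drifts to $-\infty$ or oscillates. This article solves the same problem for
the power series that has the steps as its coefficients. Every value of the
series depends on the whole sequence, so there is no Markov property to work
with. This dependence on the future turns out to change the answer.

\subsection{Setup}

Let $\xi,\xi_0,\xi_1,\ldots$ be i.i.d.\ random variables, real-valued unless
stated otherwise. We work throughout under the
\begin{center}
\textbf{Standing Assumption}:\quad $\xi$ is not a.s.\ constant.
\end{center}
Put $S_n:=\xi_0+\ldots+\xi_{n-1}$ and $f(z):=\sum_{n\ge0}\xi_nz^n$. By the
Borel--Cantelli lemma, the radius of convergence of $f$ is a.s.\ $1$ if
\begin{equation}\label{eq:log}
\E\log^+|\xi|<\infty,
\end{equation}
and a.s.\ $0$ otherwise. A random function or sequence is called
\emph{positively divergent} if it tends to $+\infty$ a.s., \emph{negatively
divergent} if it tends to $-\infty$ a.s., and \emph{oscillating} if its upper
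and lower limits are a.s.\ $+\infty$ and $-\infty$. For $f$, these terms refer
to $f(x)$ as $x\uparrow1$.

\subsection{Examples and Earlier Work}

\begin{Exa}[{\it Random walks}]\label{Exa:RW}
If $\E|\xi|<\infty$, the type of $(S_n)$ is given by the sign of $\E\xi$, with
oscillation when $\E\xi=0$ \cite{CF}. If $\E|\xi|=\infty$, then by
\cite{Kesten,Erickson} the walk is positively divergent if
$\E J_+(\xi^-)<\infty$, negatively divergent if $\E J_-(\xi^+)<\infty$, and
oscillating otherwise. Here $\xi^\pm:=\max(\pm\xi,0)$ and
\begin{equation}\label{eq:J}
J_\pm(y):=\frac{y}{\E\min(\xi^\pm,y)}
=\sup_{\lambda>0}\frac{\min(1,\lambda y)}{\E\min(1,\lambda\xi^\pm)},\quad y>0.
\end{equation}
Moment criteria for last exit times and numbers of visits are due to Kesten
and Maller \cite{KM}. Since $f(x)=(1-x)\sum_{n\ge0}S_{n+1}x^n$, positive
divergence passes from $(S_n)$ to $f$. Oscillation need not, as we shall see.
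\end{Exa}

\begin{Exa}[{\it Abel means and discounted sums}]
One may read $f(x)$ as the present value of a cash flow under the discount
factor $x$. If $\E|\xi|<\infty$, then
\begin{equation}\label{eq:SLLN}
\lim_{x\uparrow1}(1-x)f(x)=\E\xi\quad\text{a.s.},
\end{equation}
see \cite{Lai}. For centered $\xi$, laws of the iterated logarithm were proved
by Gaposhkin \cite{Gaposhkin} in the bounded case and by Bovier and Picco
\cite{BP} under finite variance. See \cite{FH} for a self-normalized version
and \cite{INS} for random discounting and a survey. Maga and Maga \cite{MM}
determined the type of $f$ when $\xi$ is uniform on a finite set, and asked
whether mean zero forces oscillation for non-uniform laws. For finitely
supported laws, as in their formulation, this already follows from
\cite{Gaposhkin}. For symmetric laws, and for centered laws attracted to a
stable law of index greater than $1$, it follows from the zero--one law. To
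our knowledge, both the general centered case and the case of undefined mean
have remained open.
\end{Exa}

\begin{Exa}[{\it Random Taylor series}]
Recurrence and transience along a radius were studied by Kahane
\cite[Chapter 13]{Kahane} for complex Gaussian coefficients. For general
coefficients, condition \eqref{eq:log} allows $f$ to grow extremely fast, and
derivative bounds no longer control the curve $x\mapsto f(x\zeta)$.
\end{Exa}

\begin{Exa}[{\it Divergent geometric sums}]\label{Exa:div}
If \eqref{eq:log} fails, one may ask for the type of the partial sums of $f$
at a fixed $x\in(0,1)$. Lindner, Maller and Strobel have announced sufficient
conditions for oscillation and for positive divergence; we know this work only
from the abstract \cite{LMS}.
\end{Exa}

\section{Main Results}\label{sec:main}

\subsection{Divergence and Oscillation}

Assuming \eqref{eq:log}, define for $\lambda,y>0$
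\begin{gather*}
L_\pm(\lambda):=\E\log(1+\lambda\xi^\pm),\qquad T_\pm(y):=\frac1{L_\pm(1/y)},\\
K_\pm(y):=\sup_{\lambda>0}\frac{\log(1+\lambda y)}{\E\log(1+\lambda\xi^\pm)}.
\end{gather*}
The last formula should be compared with \eqref{eq:J}. The functions
$J_\pm,T_\pm,K_\pm$ are set to $0$ at $y=0$, and to $\infty$ on $(0,\infty)$
if $\xi^\pm=0$ a.s.

\begin{Theorem}\label{Thm:type}
Assume \eqref{eq:log}.

\noindent(a) If $\E|\xi|<\infty$, then $f$ is positively divergent, negatively
divergent or oscillating according as $\E\xi>0$, $\E\xi<0$ or $\E\xi=0$.

\noindent(b) If $\E|\xi|=\infty$, then $f$ is positively divergent iff
\begin{equation}\label{eq:test}
\E K_+(\xi^-)<\infty,
\end{equation}
negatively divergent iff $\E K_-(\xi^+)<\infty$, and oscillating iff both
expectations are infinite. Moreover, $(1-x)f(x)$ is then of the same type as
$f(x)$.
\end{Theorem}

Thus $f$ and $(S_n)$ are of the same type when $\xi$ is integrable. No weaker
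moment condition has this consequence.

\begin{Theorem}\label{Thm:tauber}
(a) Assume \eqref{eq:log}, $\Prob\{\xi>0\}>0$ and
$\liminf_{y\to\infty}J_+(cy)/J_+(y)>1$ for some $c>1$. Then $f$ is positively
divergent iff $(S_n)$ is.

\noindent(b) Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing with
$\varphi(y)=o(y)$ as $y\to\infty$. There is a law satisfying \eqref{eq:log}
and $\E\varphi(|\xi|)<\infty$ for which $f$ is positively divergent and
$(S_n)$ oscillates.
\end{Theorem}

Example \ref{Exa:logtails} shows the same discrepancy for slowly varying
tails.

\subsection{Finiteness of Power Moments}

The natural time parameter is $t=1/|\log x|$. Accordingly, put
\[
F(t):=f(e^{-1/t}),\quad \rho:=\sup\{t\ge1:F(t)\le0\},\quad
N:=\#\{n\in\N:F(n)\le0\},
\]
where $\N=\{1,2,\ldots\}$ and $\sup\emptyset:=0$. If $0<\rho<\infty$, then
$e^{-1/\rho}$ is the largest zero of $f$ in $(0,1)$.

\begin{Theorem}\label{Thm:moments}
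Assume \eqref{eq:log}, let $f$ be positively divergent and $p>0$. Then the
following are equivalent:
\begin{align}
&\E\rho^p<\infty;\label{eq:rho}\\
&\E N^p<\infty;\label{eq:N}\\
&\E K_+(\xi^-)T_+(\xi^-)^p<\infty.\label{eq:crit}
\end{align}
\end{Theorem}

When $0<\E\xi<\infty$, Lemma \ref{Lem:K} shows that \eqref{eq:crit} reduces to
$\E(\xi^-)^{p+1}<\infty$.

\subsection{Other Radii and Complex Coefficients}

\begin{Theorem}\label{Thm:radii}
Let $\xi$ be complex-valued, assume \eqref{eq:log} and fix $\zeta$ with
$|\zeta|=1$.

\noindent(a) If $\zeta\ne\pm1$, or if the law of $\xi$ is not carried by a
straight line, then
\begin{equation}\label{eq:escape}
\lim_{x\uparrow1}\,(1-x)^{1/2}\,|\log(1-x)|^{10}\,|f(x\zeta)|=\infty
\quad\text{a.s.}
\end{equation}

\noindent(b) If $\xi$ is real, then $f(-x)$ oscillates as $x\uparrow1$. In
particular, $f$ has infinitely many real zeros a.s.
\end{Theorem}

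\begin{Rem}
Theorems \ref{Thm:type} and \ref{Thm:radii} cover every law and every radius.
Indeed, outside (a) we have $\zeta=\pm1$ and $\xi=w+v\tilde\xi$ with
$\tilde\xi$ real, so that $f(z)=w/(1-z)+v\tilde f(z)$. At $\zeta=-1$, part (b)
applies to $\tilde f$. At $\zeta=1$, either we can take $w=0$, or the line
$w+v\R$ has distance $d>0$ from the origin and $|f(x)|\ge d/(1-x)$.

In contrast to random walks, there is thus no recurrent planar case. The
exponent $1/2$ in \eqref{eq:escape} is optimal, because
$(1-x)\E|f(x\zeta)|^2$ is bounded for centered $\xi$ with finite variance.
\end{Rem}

\subsection{Series with Radius of Convergence Zero}

For $y>0$, let $H_\pm(y)$ be the unique solution $H$ of
\[
\E\log\frac{y+e^{H}\xi^\pm}{y+\xi^\pm}=1,
\]
with the same conventions as for $K_\pm$. No integrability is needed for this
definition. The next result settles the problem of Example \ref{Exa:div}.

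\begin{Theorem}\label{Thm:div}
Let $\E\log^+|\xi|=\infty$ and $x\in(0,1)$. Then $W_n:=\sum_{k<n}\xi_kx^k$ is
positively divergent iff $\E H_+(\xi^-)<\infty$, negatively divergent iff
$\E H_-(\xi^+)<\infty$, and oscillating iff both expectations are infinite. In
particular, its type does not depend on $x$.
\end{Theorem}

\subsection{Open Problems}

We have not tried to optimize the power of the logarithm in
\eqref{eq:escape}, and we do not know its best value. We also have no
criterion for the finiteness of exponential moments of $\rho$ and $N$.

\subsection{Notation and Overview}

Let $F_\pm(t):=\sum_{n\ge0}\xi_n^\pm e^{-n/t}$ for $t>0$. Both functions are
nondecreasing, and $F=F_+-F_-$. We abbreviate $L_+,T_+,K_+,H_+$ by $L,T,K,H$
and put $\Delta:=\{1,2,4,\ldots\}$. The letters $c,C$ denote positive
constants that may change from line to line.

Sect.\ \ref{sec:tools} contains the two main tools: a maximal inequality for
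$F_+$, and a bound on the number of monotonicity intervals of a random power
series. The theorems are proved in Sect.\ \ref{sec:proofs}. There we count
harmful negative coefficients by integrating a renewal-type function against
their law. This scheme goes back to Erickson \cite{Erickson}. Together with a
decoupling step, it was used by Alsmeyer, Iksanov and Meiners \cite{AIM} for
the number of visits of a perturbed random walk. Here the maximal inequality
takes the place of renewal estimates. The classical inequalities we need are
stated in the appendix.

\section{Estimates for Random Exponential Sums}\label{sec:tools}

\subsection{Nonnegative Coefficients}

In this subsection, assume $\Prob\{\xi>0\}>0$. The function
$\ell(\lambda):=\E[\lambda\xi^+/(1+\lambda\xi^+)]$ is increasing, and
$\E e^{-\lambda\xi^+}\le1-\ell(\lambda)\le e^{-\ell(\lambda)}$. Comparing a
sum with an integral, we obtain
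\begin{equation}\label{eq:back}
\E\exp\Big(-\lambda\sum_{i=1}^n\xi_i^+e^{i/t}\Big)
\le\exp\Big(-t\int_0^{n/t}\ell(\lambda e^u)\,{\rm d}u\Big).
\end{equation}
From here on in this subsection, assume also \eqref{eq:log}. Then
$\frac{{\rm d}}{{\rm d}u}L(\lambda e^u)=\ell(\lambda e^u)$, and the same
comparison gives $\E e^{-\lambda F_+(t)}\le e^{-tL(\lambda)}$. Taking
$\lambda=1/y$ yields
\begin{equation}\label{eq:lower}
\Prob\{F_+(t)\le sy\}\le e^{s-t/T(y)},\quad s,t,y>0.
\end{equation}
The choice $s=t/(2T(y))$ shows that, for each $r\ge1$,
\begin{equation}\label{eq:negmom}
\E\min\big(1,y/F_+(t)\big)^r\le C_r\min\big(1,T(y)/t\big)^r.
\end{equation}
In the other direction, $\min(1,v)\le2v/(1+v)\le2\log(1+v)$ implies
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\min(1,ve^{-n/t})\le2(1+t)\log(1+v)\le4t\log(1+v)
\end{equation}
for $v\ge0$ and $t\ge1$. Consequently,
\begin{equation}\label{eq:upper}
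\Prob\{F_+(t)\ge1/\lambda\}\le\E\min(1,\lambda F_+(t))\le4tL(\lambda),
\quad t\ge1.
\end{equation}
For $y>0$, define $D(y)>0$ by $L(e^{D(y)}/y)=2L(1/y)$.

\begin{Lemma}\label{Lem:K}
The function $T$ increases continuously from $0$ to $\infty$, and $y/T(y)$ and
$K(y)$ are nondecreasing. For $y>0$ and $a\ge1$,
\begin{gather*}
K(y)\ge1,\qquad K(ay)\le aK(y),\qquad y/\E\xi^+\le T(y)\le2K(y),\\
D(y)T(y)/2\le K(y)\le2D(y)T(y).
\end{gather*}
\end{Lemma}

\begin{proof}
The functions $L$ and $\lambda\mapsto\log(1+\lambda)$ are concave and increase
from $0$ to $\infty$, and $L(\lambda)\le\lambda\E\xi^+$. This gives the
monotonicity statements, $K(ay)\le aK(y)$, $T(y)\ge y/\E\xi^+$, and also
$D:=D(y)\ge\log2$. The three lower bounds for $K(y)$ come from letting
$\lambda\to\infty$ and from the choices $\lambda=1/y$ and $\lambda=e^D/y$.

For the upper bound, write $\lambda=e^u/y$ and $T=T(y)$. If $u\le0$, then
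$L(\lambda)\ge e^u/T$ by concavity, so $\log(1+e^u)/L(\lambda)\le T\le2DT$.
The function $u\mapsto L(e^u/y)$ is convex, with values $1/T$ at $0$ and $2/T$
at $D$. Hence $L(\lambda)\ge\max(1,u/D)/T$ for $u\ge0$. As
$\log(1+e^u)\le\log2+u$, the ratio is then at most $(\log2+D)T\le2DT$.
\end{proof}

\begin{Exa}\label{Exa:logtails}
Let $a,b>1$ and suppose that, up to bounded factors as $y\to\infty$,
\[
\Prob\{\xi>y\}\asymp\frac1{\log y\,(\log\log y)^a},\qquad
\Prob\{\xi<-y\}\asymp\frac1{\log y\,(\log\log y)^b}.
\]
Then $J_+(y)\asymp\log y\,(\log\log y)^a$ and $T(y)\asymp(\log\log y)^{a-1}$.
Since $D(y)\le\log y$ for large $y$ and $K(y)\ge\log(1+\sqrt y)\,T(\sqrt y)$,
we get $K(y)\asymp\log y\,(\log\log y)^{a-1}$. So $f$ is positively divergent
iff $b>a$, whereas $(S_n)$ is positively divergent iff $b>a+1$.
\end{Exa}

The following estimate controls all values of $t$ at once.

\begin{Prop}\label{Prop:max}
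Let $Z(y):=\sup_{t>0}t\log(1+y/F_+(t))$. For each $r\ge1$, there is a constant
$C_r$ such that $\E Z(y)^r\le C_rK(y)^r$ for all $y\ge0$.
\end{Prop}

\begin{proof}
Fix $y>0$ and drop it from the notation. Let $n\ge8K$ be an integer, so that
$n\ge4T$. If $Z>n$, then
\begin{equation}\label{eq:bad}
F_+(t)<\frac{y}{e^{n/t}-1}\quad\text{for some }t>0.
\end{equation}

Suppose this happens for some $t\ge n$. Then $F_+(t_i)\le2yt_i/n$ for one of
the points $t_i:=2^in$, $i\ge0$. By \eqref{eq:lower}, the probability of this
is at most
\[
\sum_{i\ge0}e^{2t_i/n-t_i/T}\le\sum_{i\ge0}e^{-2^in/(4K)}\le2e^{-n/(4K)}.
\]

Suppose next that \eqref{eq:bad} happens for some $t\le n$. Then
$e^{n/t}F_+(t)<2y$. Split
\[
e^{n/t}F_+(t)=\sum_{i=1}^n\xi_{n-i}^+e^{i/t}+\sum_{i\ge0}\xi_{n+i}^+e^{-i/t}.
\]
The first sum is nonincreasing in $t$ and the second is nondecreasing.
Therefore at least one of them is smaller than $2y$ at the deterministic point
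$t_*:=n/D$. By the definition of $D$,
\[
t_*\int_0^{n/t_*}\ell(e^u/y)\,{\rm d}u=t_*L(1/y)=\frac{n}{DT}\ge\frac n{2K}.
\]
By \eqref{eq:back} and \eqref{eq:lower}, each of the two possibilities has
probability at most $e^{2-n/(2K)}$.

Altogether, $\Prob\{Z>n\}\le17e^{-n/(4K)}$ for integers $n\ge8K$. Since
$K\ge1$, the assertion follows.
\end{proof}

\subsection{Intervals of Monotonicity}

The proof of the next result combines three classical devices: Laguerre's
removal of terms by Rolle's theorem \cite[Part V]{PS}, Jensen's formula, and
anti-concentration. The last two have been used together since Littlewood and
Offord \cite{LO}.

\begin{Prop}\label{Prop:mono}
Let $\gamma_0,\gamma_1,\ldots$ be independent and real. Suppose there are
$\kappa\in(0,1]$ and a random variable $X\ge0$ with $\E\log^+X<\infty$ such
that, for all $n\ge0$ and $y>0$,
\begin{equation}\label{eq:dom}
\Prob\{|\gamma_n|>y\}\le\Prob\{X>y\}
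\le\Prob\{|\gamma_n|>\kappa y\}+\Prob\{|\gamma_{n+1}|>\kappa y\}.
\end{equation}
Then a.s., for all large $j$ and $t=2^j$, the function
$G(z):=\sum_{n\ge0}\gamma_ne^{-nz/t}$ differs on $[4,8]$ by at most $1$ from a
continuous function consisting of at most $Cj^6$ monotone pieces.
\end{Prop}

\begin{proof}
We may assume $\Prob\{X>0\}>0$. By the Borel--Cantelli lemma, it suffices to
show that the conclusion fails for a given large $j$ with probability
$O(j^{-2})$. Put
\[
m:=j^4,\quad h:=j^6,\quad \pi(v):=\Prob\{X>e^v\},\quad
\Lambda(v):=t\int_v^\infty\pi(w)\,{\rm d}w.
\]
Choose $u_0$ with $\Lambda(u_0)=m$ and let $u:=\max(u_0,2h)$. Define
$I(v):=\{n\ge1:|\gamma_n|>e^{v+n/t}\}$. The mean and variance of $\#I(v)$ are
at most $\Lambda(v)$, so
\begin{equation}\label{eq:card}
\Prob\{\#I(v)>\Lambda(v)+m\}\le\Lambda(v)/m^2.
\end{equation}
For a finite set $I\subset\N$, let
\[
P_I(n):=n\prod_{k\in I}(1-n/k),\qquad
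G_I(z):=\sum_{n\ge1}\gamma_nP_I(n)e^{-nz/t}.
\]
The function $G_I$ arises from $-tG'$ by applying the operators
$g\mapsto\frac tke^{-kz/t}(e^{kz/t}g)'$, $k\in I$. By Rolle's theorem, $G'$
has at most $\#I$ more distinct zeros in $[4,8]$ than $G_I$. We will use that
$1/(2n)\le|1-n/k|\le n$ for distinct $k,n\in\N$. Also, for $M\le12m$ and large
$j$,
\begin{equation}\label{eq:room}
(2th)^M\le e^{h/2},\qquad
\sum_{n\ge1}(tn)^Me^{-n/t}\le2t\,(2Mt^2)^M\le e^{h/2}.
\end{equation}

In Cases 1 and 2 below, let $I:=I(u)$. By \eqref{eq:card}, we may assume
$\#I\le2m$. Then $|G_I|\le e^{u+h/2}$ on $\{\re z\ge2\}$. By Jensen's formula,
an analytic function bounded by $e^{u+h}$ on $\{|z-6|\le4\}$ and of modulus at
least $e^{u-10h}$ at $z=6$ has at most $11h/\log2$ zeros in $\{|z-6|\le2\}$.
So we only need a lower bound at $z=6$.

\medskip\noindent\underline{Case 1:} $u=2h$.
Pick $n\in\{1,\ldots,2m+1\}\setminus I$. Adding $\pm1$ to $\gamma_n$, with $I$
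kept fixed, changes $G$ by at most $1$ and adds $\pm P_I(n)e^{-nz/t}$ to
$G_I$. This term has modulus at most $e^{h/2}$ on $\{\re z\ge2\}$ and at least
$e^{-h}$ at $z=6$. For one of the two signs, the modified function satisfies
$|G_I(6)|\ge e^{-h}=e^{u-3h}$, as required.

\medskip\noindent\underline{Case 2:} $u>2h$ and $th\,\pi(u-h)\ge10m$.
Let $w:=\kappa e^{u-h}$ and $q_n:=\Prob\{w<|\gamma_n|\le e^{u+n/t}\}$. By
\eqref{eq:dom},
\[
\sum_{1\le n\le th,\ n\notin I}q_n\ge\tfrac12th\,\pi(u-h)-\Lambda(u)-\#I\ge2m.
\]
Given $I$, the $\gamma_n$ with $n\notin I$ are independent, each conditioned
on $|\gamma_n|\le e^{u+n/t}$. Since $w\ge\kappa e^h$ is large, the event
$\{|\gamma_n|\le w/2\}$ has conditional probability at least $1/2\ge q_n$. The
event $\{|\gamma_n|>w\}$ has conditional probability at least $q_n$. Hence no
interval of length $w/2$ carries more than $1-q_n$ of the conditional law. For
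$n\le th$ outside $I$, we have $|P_I(n)|e^{-6n/t}\ge e^{-7h}$, and
$e^{-7h}w/2\ge2e^{u-10h}$. Now \eqref{eq:KR} gives
\[
\Prob\{|G_I(6)|\le e^{u-10h}\mid I\}\le Cm^{-1/2}=Cj^{-2}.
\]

\medskip\noindent\underline{Case 3:} $u>2h$ and $th\,\pi(u-h)<10m$.
Then $\Lambda(u-h)\le11m$, and we let $I:=I(u-h)$. With probability
$1-O(1/m)$,
\begin{itemize}
\item[(i)] $\#I\le12m$;
\item[(ii)] $|\gamma_\nu|>\kappa e^{u+8\nu/t}$ for some $\nu\ge1$;
\item[(iii)] there are no $k,k'\in I$ with $k<k'\le k+2k/t$.
\end{itemize}
Indeed, (i) follows from \eqref{eq:card}. The events in (ii) are independent,
and by \eqref{eq:dom} their probabilities add up to at least
$\frac12\sum_{n\ge2}\pi(u+8n/t)\ge m/16-1$. For (iii), the numbers
$\pi_k:=\pi(u-h+k/t)$ are nonincreasing with sum at most $11m$. So
$k\pi_k\le11m$, and (iii) fails with probability at most
$\sum_k(2k/t)\pi_k^2\le2(11m)^2/t$.

Assume (i)--(iii). Then $\nu\in I$, and $|1-\nu/k|\ge1/t$ for all
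$k\in I':=I\setminus\{\nu\}$. Thus $|P_{I'}(n)|\le(tn)^{\#I}|P_{I'}(\nu)|$ for
all $n\ge1$. On $[4,8]$, the term of index $\nu$ in $G_{I'}$ has modulus at
least $\kappa e^u|P_{I'}(\nu)|$. By \eqref{eq:room}, all other terms together
contribute at most $e^{u-h/2}|P_{I'}(\nu)|$. Hence $G_{I'}$ has no zero in
$[4,8]$, and $G'$ has at most $12m$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

Theorems \ref{Thm:type}, \ref{Thm:moments} and \ref{Thm:div} are immediate if
$\xi\ge0$ a.s.\ or $\xi\le0$ a.s. In their proofs, we therefore assume that
$\xi$ takes both signs.

\subsection{Proofs of the Results on Divergence and Oscillation}

Let $\mathcal G:=\sigma(\xi_n^+:n\ge0)$ and
$\mu:=\Prob\{\xi^-\in\cdot\mid\xi\le0\}$. Without changing the law of
$(\xi_n)$, we may assume that
\[
\xi_n^-=\eta_n\1_{\{\xi_n^+=0\}},
\]
where $\eta,\eta_0,\eta_1,\ldots$ are i.i.d.\ with law $\mu$ and independent
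of $\mathcal G$. A nonnegative function vanishing at $0$ is integrable at
$\eta$ iff it is integrable at $\xi^-$. For $t\ge1$, put
\[
g_{t,n}(y):=\min\big(1,\,ye^{-n/(2t)}/F_+(t)\big).
\]
From \eqref{eq:sum}, from summing a geometric series, and from the definition
of $Z$, respectively, we obtain
\begin{gather}
\sum_{n\ge0}g_{t,n}(y)\le8t\log(1+y/F_+(t))\le8Z(y),\label{eq:g1}\\
\sum_{n\ge0}g_{t,n}(y)^r\1_{\{g_{t,n}(y)<1\}}\le3t\min(1,y/F_+(t))^r,
\quad r\ge1,\label{eq:g2}\\
g_{t,n}(y)=1\quad\Longrightarrow\quad n\le2Z(y)\ \text{ and }\ F_+(t)\le y.
\label{eq:g3}
\end{gather}

\begin{Lemma}\label{Lem:ratio}
Assume \eqref{eq:log}.

\noindent(a) If $\E\xi^+=\infty$ and $\E K(\xi^-)<\infty$, then
$F_-(t)/F_+(t)\to0$ a.s.\ as $t\to\infty$.

\noindent(b) If $\E K(\xi^-)=\infty$, then
$\limsup_{t\to\infty}F_-(t)/F_+(t)=\infty$ a.s.
\end{Lemma}

\begin{proof}
(a) Since $F_+(t)\ge e^{-1}\sum_{n\le t}\xi_n^+$, we have $F_+(t)/t\to\infty$
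a.s. By Proposition \ref{Prop:max}, $\E Z(\eta)<\infty$, so $Z$ is a.s.\
$\mu$-integrable. For $t\in\Delta$, let
\[
X_t:=\sum_{n\ge0}g_{t,n}(\eta_n)\1_{\{g_{t,n}(\eta_n)<1\}}.
\]
By \eqref{eq:g1} and dominated convergence with majorant $Z$,
\[
\E(X_t\mid\mathcal G)\le8\int t\log(1+y/F_+(t))\,\mu({\rm d}y)\to0
\quad\text{a.s.}
\]
The summands of $X_t$ are independent given $\mathcal G$. So \eqref{eq:g2} and
\eqref{eq:negmom} give
\[
\sum_{t\in\Delta}\E\big(X_t-\E(X_t\mid\mathcal G)\big)^2
\le C\,\E\sum_{t\in\Delta}t\min(1,T(\eta)/t)^2\le C\,\E T(\eta)<\infty.
\]
Hence $X_t\to0$ a.s.

By \eqref{eq:g3}, the expected number of $n$ such that $g_{t,n}(\eta_n)=1$ for
some $t$ is at most $1+2\E Z(\eta)<\infty$. For each fixed $n$, we have
$g_{t,n}(\eta_n)\to0$ as $t\to\infty$. Consequently,
$F_-(2t)/F_+(t)\le X_t$ for all large $t\in\Delta$. The monotonicity of
$F_\pm$ completes the proof.

\medskip
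(b) Let $M(y):=\sup_{t\ge1}t\log^+(y/F_+(t))$. Given $\varepsilon\in(0,1)$ and
$y$ large, apply \eqref{eq:upper} with $t=\varepsilon T(y)/8\ge1$ and
$\lambda=e^{D(y)}/y$. With probability at least $1-\varepsilon$, we get
$F_+(t)<ye^{-D(y)}$ and therefore
\[
M(y)\ge tD(y)\ge\varepsilon K(y)/16.
\]
Fix $a\ge1$. By Lemma \ref{Lem:K}, $K$ is locally bounded and
$\E K(\eta/a)=\infty$. Lemma \ref{Lem:Jeulin} yields
$\int M(y/a)\,\mu({\rm d}y)=\infty$ a.s.

The nonincreasing sequence $\Prob\{M(\eta_n/a)>n\mid\mathcal G\}$ thus has an
infinite sum. The set $\{n:\xi_n^+=0\}$ has positive density, so summation by
parts shows that the sum over this set is infinite as well. By the second
Borel--Cantelli lemma, applied given $\mathcal G$, we have $M(\xi_n^-/a)>n$
infinitely often. For each such $n$, there is $t_n\ge1$ with
\[
F_-(t_n)\ge\xi_n^-e^{-n/t_n}>aF_+(t_n)\ge F_+(1)>0.
\]
Since $\xi_n^-e^{-n/t}\to0$ for each fixed $t$, necessarily $t_n\to\infty$. As
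$a$ was arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:type}]
(b) We have $(F_+(t)+F_-(t))/t\to\infty$ a.s. If \eqref{eq:test} holds, then
$\E\xi^+=\infty$, for otherwise $K(y)\ge y/(2\E\xi^+)$ would make $\xi$
integrable. So $F(t)/t\to\infty$ a.s.\ by Lemma \ref{Lem:ratio}(a). If
\eqref{eq:test} fails, then $\liminf F(t)/t=-\infty$ a.s.\ by Lemma
\ref{Lem:ratio}(b). Applying both statements to $-\xi$ as well proves (b).

\medskip
(a) In view of \eqref{eq:SLLN}, we may assume $\E\xi=0$. We use the norming
sequence of Klass \cite{Klass}, defined by
\[
n\,\E\min(\xi^2/a_n^2,\,|\xi|/a_n)=1.
\]
The case distinction below is also modelled on his work on random walks. The
sequence $a_n/n$ is nonincreasing and $a_n^2/n$ is nondecreasing, so
$a_n\to\infty$. By the zero--one law, and because $-\xi$ satisfies the same
hypotheses, it suffices to prove that $\liminf F(n)/a_n<0$ with positive
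probability.

We first check that
\begin{equation}\label{eq:L1}
ca_n\le\E|F(n)|\le6a_n.
\end{equation}
Split each $\xi_k$ at $|\xi_k|=a_n$, center both parts and use
$\sum_ke^{-k/n}\le2n$. This gives the upper bound, also when one summand of
$F(n)$ is omitted. For the lower bound, \eqref{eq:MZ} gives
$\E|F(n)|\ge c\,\E(\sum_{k<n}\xi_k^2)^{1/2}$. Let
$V:=a_n^{-2}\sum_{k<n}\xi_k^2\1_{\{|\xi_k|\le a_n\}}$, so that $\E V^2\le2$.
If $\E V\ge1/2$, then $\Prob\{V\ge1/4\}\ge1/32$ by the Paley--Zygmund
inequality. Otherwise $n\E|\xi|\1_{\{|\xi|>a_n\}}\ge a_n/2$, and since
$\Prob\{|\xi|>a_n\}\le1/n$, we get $\E\max_{k<n}|\xi_k|\ge a_n/(2e)$. This
proves \eqref{eq:L1}.

\medskip\noindent\underline{Case 1:} $\sum_n\Prob\{\xi^->a_n\}=\infty$.
Let
\[
A_n:=\{\xi_n^->36a_n\},\qquad B_n:=\{|F(n)-\xi_n/e|\le12a_n\}.
\]
Since $36a_n\le a_{36^2n}$, we have $\sum_n\Prob(A_n)=\infty$. The event $B_n$
is independent of $A_n$ and has probability at least $1/2$, and the $A_n$ are
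independent. By \eqref{eq:KS}, infinitely many of the events $A_n\cap B_n$
occur with probability at least $1/4$. On $A_n\cap B_n$, we have
$F(n)\le-a_n$.

\medskip\noindent\underline{Case 2:} $\sum_n\Prob\{\xi^->a_n\}<\infty$. Then
\[
\E\xi^-\1_{\{\xi^->a_n\}}
\le\frac{a_n}n\sum_{k\ge n}(k+1)\Prob\{a_k<\xi^-\le a_{k+1}\}=o(a_n/n).
\]
Put $Y_n:=\sum_k\xi_k\1_{\{\xi_k\ge-a_n\}}e^{-k/n}$. Then $Y_n\ge F(n)$ and
$\E(Y_n-F(n))=o(a_n)$. As $\E F(n)=0$, it follows from \eqref{eq:L1} that
$\E Y_n^-\ge ca_n$ for large $n$. On the other hand,
$Y_n\ge\sum_k\xi_k\1_{\{|\xi_k|\le a_n\}}e^{-k/n}$. This last sum has variance
at most $2a_n^2$ and mean at most $2a_n$ in modulus. So
$\E(Y_n^-)^2\le6a_n^2$. The Paley--Zygmund inequality now gives
$\Prob\{F(n)\le-ca_n\}\ge c$ for some $c>0$ and all large $n$. Hence this
event occurs infinitely often with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tauber}]
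(a) We have $\ell(1/y)\le1/J_+(y)$. The growth assumption gives, for large
$y$,
\[
L(1/y)=\int_0^\infty\ell(e^{-u}/y)\,{\rm d}u
\le\int_0^\infty\frac{{\rm d}u}{J_+(ye^u)}\le\frac C{J_+(y)}.
\]
So $J_+(y)\le CK(y)$ for large $y$. Now compare Theorem \ref{Thm:type} with
Example \ref{Exa:RW}.

(b) We may assume $\varphi\ge\log^+$. Let $m_0:=1$, $p_0:=1/8$ and
$m_k:=(1+4k^2)^km_{k-1}$ for $k\ge1$. Choose $0<p_k\le p_{k-1}/(2k)$ so small
that $p_k\varphi(m_k/p_k)\le2^{-k}$, and put $u_k:=m_{k-1}/p_k$. Let
\[
\Prob\{\xi=m_k/p_k\}=p_k\quad(k\ge0),\qquad
\Prob\{\xi=-u_k\}=p_k/k\quad(k\ge1),
\]
with the remaining mass at $0$. Then $\E\varphi(|\xi|)<\infty=\E\xi^+$.
Furthermore,
\[
1/J_+(u_k)\le\sum_{i<k}m_i/u_k+\sum_{i\ge k}p_i\le4p_k,
\]
so $\E J_+(\xi^-)=\infty$ and $(S_n)$ is not positively divergent.

For $v>0$, the positive atoms of index $k$ and $k-1$ give
\[
L(v/u_k)\ge p_k\max\big\{\log(1+(1+4k^2)^kv),\ 2k\log(1+v/(2k))\big\}.
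\]
The first entry is at least $k\log(1+v)$ when $v\le4k^2$, and so is the second
when $v\ge4k^2$. Thus $K(u_k)\le1/(kp_k)$ and $\E K(\xi^-)\le\sum_kk^{-2}$. So
$f$ is positively divergent. This rules out negative divergence of $(S_n)$,
which therefore oscillates.
\end{proof}

\subsection{Proof of the Result on Power Moments}

\begin{proof}[Proof of Theorem \ref{Thm:moments}]
``\eqref{eq:rho}$\Rightarrow$\eqref{eq:N}'' holds because $N\le\rho$.

\medskip\noindent
``\eqref{eq:N}$\Rightarrow$\eqref{eq:crit}'': For $t\in\Delta$, define
$\lambda_t$ by $L(\lambda_t)=1/(16t)$. Consider the events
\[
\{F_+(2t)<1/\lambda_t\}\quad\text{and}\quad
\{\xi_n^-e^{-n/t}\ge1/\lambda_t\text{ for some }n\ge0\}.
\]
The first has probability at least $1/2$ by \eqref{eq:upper}. The second has
probability at least $1-e^{-q_t}$, where $q_t:=t\,\E\log^+(\lambda_t\xi^-)$.
Both are decreasing in $(\xi_n)$, and together they imply $F<0$ on $[t,2t]$.
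By Harris' inequality,
\[
\Prob\{N\ge t\}\ge(1-e^{-q_t})/2.
\]
So \eqref{eq:N} forces $q_t\to0$ and then $\sum_{t\in\Delta}t^pq_t<\infty$.

If $T(y)\ge32$, choose $t\in\Delta$ with $T(y)/64<t\le T(y)/32$. Then
$L(\lambda_t)\ge2L(1/y)$, that is, $\log(\lambda_ty)\ge D(y)$. By Lemma
\ref{Lem:K}, $t^{p+1}\log^+(\lambda_ty)\ge cK(y)T(y)^p$. Integrating against
the law of $\xi^-$ gives \eqref{eq:crit}.

\medskip\noindent
``\eqref{eq:crit}$\Rightarrow$\eqref{eq:rho}'': Note that
$\E T(\eta)^{p+1}<\infty$. As $f$ is positively divergent, either
$\E\xi^+=\infty$ or $\E\xi^-<\E\xi^+<\infty$. We can therefore choose first
$\varepsilon\in(0,1/2)$, then $b>0$, then $\delta>0$, such that
$\E T(\eta)\1_{\{\eta>b\}}\le\varepsilon/24$ and the variables
\[
(1-2\varepsilon)\xi_n^+-\xi_n^-\1_{\{\xi_n^-\le b\}}-\delta
\]
have positive, possibly infinite, mean. They are bounded below. By Lundberg's
inequality, the infimum $-W\le0$ of their partial sums has an exponential
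tail. Summation by parts gives, for all $s>0$,
\[
F(s)\ge\delta s-W+2\varepsilon F_+(s)
-\sum_{n\ge0}\eta_n\1_{\{\eta_n>b\}}e^{-n/s}.
\]
Consequently, $\rho^p\le(W/\delta)^p+\sum_{t\in\Delta}(2t)^p\1_{E_t}$, where
\[
E_t:=\Big\{\sum_{n\ge0}\eta_n\1_{\{\eta_n>b\}}e^{-n/(2t)}
\ge2\varepsilon F_+(t)\Big\}.
\]
It remains to show that $\sum_{t\in\Delta}t^p\,\Prob(E_t)<\infty$.

Define $y_t$ by $T(y_t)=\sqrt t$, and let
\[
U_t:=\sum_{n\ge0}\frac{\eta_n}{y_t}\1_{\{b<\eta_n\le y_t\}}e^{-n/(2t)},\qquad
V_t:=\sum_{n\ge0}g_{t,n}(\eta_n)\1_{\{\eta_n>y_t\}}.
\]
Since $y/y_t\le T(y)/\sqrt t$ for $y\le y_t$, we have
$\E U_t\le\varepsilon\sqrt t/8$. The summands of $U_t$ are independent and lie
in $[0,1]$, so $\E e^{U_t}\le e^{2\E U_t}$. Together with \eqref{eq:lower},
this gives
\begin{align*}
\Prob(E_t)&\le\Prob\{U_t\ge\varepsilon\sqrt t/2\}
+\Prob\{F_+(t)\le y_t\sqrt t/2\}+\Prob\{V_t\ge\varepsilon\}\\
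&\le e^{-\varepsilon\sqrt t/4}+e^{-\sqrt t/2}+\varepsilon^{-r}\E V_t^r,
\end{align*}
where $r:=p+2$. Apply \eqref{eq:Ros} given $\mathcal G$ and use
\eqref{eq:g1} to get
\[
\E V_t^r\le C\,\E\Big(\int_{(y_t,\infty)}Z\,{\rm d}\mu\Big)^r
+C\int\sum_{n\ge0}\E g_{t,n}(y)^r\,\mu({\rm d}y).
\]
By Minkowski's inequality and Proposition \ref{Prop:max}, the first term is at
most
\[
C\big(\E K(\eta)\1_{\{T(\eta)>\sqrt t\}}\big)^r\le Ct^{-pr/2}.
\]
This is summable against $t^p$ over $\Delta$, since $r>2$. For the second
term, combine \eqref{eq:g2} with \eqref{eq:negmom}, and \eqref{eq:g3} with the
Cauchy--Schwarz inequality, Proposition \ref{Prop:max} and \eqref{eq:lower}.
For $y>0$, this yields
\[
\sum_{n\ge0}\E g_{t,n}(y)^r\le Ct\min(1,T(y)/t)^r+CK(y)e^{-t/(2T(y))}.
\]
Multiplying by $t^p$ and summing over $\Delta$ gives at most
$C(T(y)^{p+1}+K(y)T(y)^p)$, which is $\mu$-integrable.
\end{proof}

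\subsection{Proof of the Result on Other Radii}

\begin{proof}[Proof of Theorem \ref{Thm:radii}]
(a) We first extract bounded random signs from the coefficients. Let
$\alpha,\alpha'$ be independent copies of $\xi$. For $b>0$, put
\[
\beta:=\tfrac12(\alpha-\alpha')\1_{\{|\alpha-\alpha'|\le2b\}},\qquad
\chi:=\alpha-\beta.
\]
If $\varepsilon$ is an independent symmetric sign, then
$\chi+\varepsilon\beta$ has the law of $\xi$, by exchangeability of
$(\alpha,\alpha')$. So we may assume $\xi_n=\chi_n+\varepsilon_n\beta_n$ with
i.i.d.\ copies of $(\chi,\beta,\varepsilon)$. Take $b$ so large that
$\E|\beta|^2>0$ and, in case $\zeta=\pm1$, that the law of $\beta$ is not
carried by a line through $0$. In that case $|\E\beta^2|<\E|\beta|^2$.

Identify $\mathbb C$ with $\R^2$, so that
$2\langle\theta,w\rangle^2=|\theta|^2|w|^2+\re(\bar\theta^2w^2)$. By the
strong law, $t^{-1}\sum_{n<t}\beta_n^2\zeta^{2n}$ tends to $\E\beta^2$ if
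$\zeta=\pm1$, and to $0$ otherwise. Hence a.s., for all large $t$ and all
$\theta$,
\begin{equation}\label{eq:nondeg}
\sum_{n<t}\langle\theta,\beta_n\zeta^n\rangle^2\ge ct|\theta|^2.
\end{equation}
For $t=2^j$ and $z\in[4,8]$, write $f(e^{-z/t}\zeta)=G(z)+B(z)$ with
\[
G(z):=\sum_{n\ge0}\chi_n\zeta^ne^{-nz/t},\qquad
B(z):=\sum_{n\ge0}\varepsilon_n\beta_n\zeta^ne^{-nz/t}.
\]
The coefficients of $\re G$ satisfy \eqref{eq:dom}. If $\zeta=\pm1$, take
$X=|\re\chi|$ and $\kappa=1$. Otherwise, take $X=|\chi|$ and
$\kappa=\min_{|w|=1}\max(|\re w|,|\re(w\zeta)|)>0$. The same argument applies
to $\im G$. By Proposition \ref{Prop:mono}, a.s.\ for all large $j$ there is a
function $G^*$ with $|G-G^*|\le2$ on $[4,8]$, whose real and imaginary parts
are monotone on each of $O(j^6)$ intervals covering $[4,8]$.

Fix a realization of $(\chi_n,\beta_n)_{n\ge0}$ with this property and with
\eqref{eq:nondeg}. From now on, only the signs are random, and $j$ is large.
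Since $|\cos v|\le e^{-v^2/2}$ for $|v|\le1$, the characteristic function of
$B(z)$ has modulus at most $e^{-ct|\theta|^2}$ for $|\theta|\le1/b$. By
\eqref{eq:Ess},
\begin{equation}\label{eq:ball}
\Prob\{|G(z)+B(z)|\le s\}\le Cs^2/t,\qquad s\ge b,\ z\in[4,8].
\end{equation}
The second moments of $B,B',B''$ are $O(t)$ uniformly on $[4,8]$. Applying the
inequality $\sup|g|^2\le C\int(|g|^2+|g'|^2)$ to $B$ and $B'$, we see that,
with probability $1-O(j^{-2})$,
\begin{equation}\label{eq:Lip}
|B|\le V\quad\text{and}\quad|B'|\le V\quad\text{on }[4,8],
\qquad\text{where }V:=j\sqrt t.
\end{equation}

Let $R:=j^{-9}\sqrt t$ and cover the box $[4V,8V]\times[-3V,3V]^2$ by a grid
of cubes of side $R$. A curve with three monotone coordinates meets $O(V/R)$
of them. So the curve $z\mapsto(Vz,G^*(z))$ meets $O(j^6V/R)$ cubes. For each
of these, fix one parameter value $z_i$ at which it is met.

Suppose that \eqref{eq:Lip} holds and $|G(z)+B(z)|\le R$ for some $z$. Then
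$|G^*(z)|\le3V$. So there is $i$ with $|z-z_i|\le R/V$ and
$|G(z)-G(z_i)|\le2R+4$, whence $|G(z_i)+B(z_i)|\le5R$. By \eqref{eq:ball},
\[
\Prob\Big\{\min_{[4,8]}|G+B|\le R\Big\}
\le Cj^{-2}+Cj^6\,\frac VR\cdot\frac{R^2}t=O(j^{-2}).
\]
By the Borel--Cantelli lemma, $|f(e^{-z/t}\zeta)|>j^{-9}\sqrt t$ for all
$z\in[4,8]$ and all large $j$, a.s. The points $e^{-z/t}$ cover a left
neighborhood of $1$, and \eqref{eq:escape} follows.

\medskip
(b) The events $\{\limsup f(-x)=\infty\}$ and $\{\liminf f(-x)=-\infty\}$ are
tail events. They have the same probability, because
$f(-x)=\xi_0-x\tilde f(-x)$ with a copy $\tilde f$ of $f$. If this probability
were $0$, then $f(-x)$ would be a.s.\ bounded on $(0,1)$. But \eqref{eq:KR}
shows that $\Prob\{|f(-x)|\le a\}\to0$ as $x\uparrow1$ for every $a$.
\end{proof}

\subsection{Proof of the Result on Divergent Series}

\begin{proof}[Proof of Theorem \ref{Thm:div}]
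Write $x=e^{-1/t}$ and $W_{n,\pm}:=\sum_{k<n}\xi_k^\pm x^k$. Since
\eqref{eq:log} fails,
\begin{equation}\label{eq:total}
W_{n,+}+W_{n,-}\to\infty\quad\text{a.s.}
\end{equation}
Put $Y_n:=x^{-n}W_{n,+}$ and $M(y):=\#\{n\ge0:Y_n\le y\}$. Note that $Y_0=0$
and $Y_{n+1}\ge Y_n/x$. For $y>0$, the function
\[
\psi(u):=\int_0^u\ell(e^v/y)\,{\rm d}v=\E\log\frac{y+e^u\xi^+}{y+\xi^+}
\]
is convex, with $\psi(0)=0$, $\psi(H(y))=1$ and $\psi(u)\le u$. In particular
$H(y)\ge1$. Moreover, $H$ is finite and nondecreasing. By \eqref{eq:back} and
convexity,
\begin{equation}\label{eq:H1}
\Prob\{Y_n\le y\}\le e^{1-t\psi(n/t)}\le e^{1-n/H(y)}
\quad\text{if }n\ge tH(y).
\end{equation}
Using $\min(1,v)\le2v/(1+v)$ and convexity again,
\begin{equation}\label{eq:H2}
\Prob\{Y_{n-1}>y/2\}\le4\sum_{i=1}^{n-1}\ell(e^{i/t}/y)\le4t\psi(n/t)
\le\frac{4n}{H(y)}\quad\text{if }1\le n\le tH(y).
\end{equation}

Suppose $\E H(\xi^-)<\infty$. By \eqref{eq:H1}, $\E M(y)\le CH(y)$. Also,
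$\sum_n\min(1,y/Y_n)\le M(y)+1/(1-x)$. Since $\xi_n$ is independent of $Y_n$,
it follows that $\E\sum_n\min(1,\xi_n^-/Y_n)<\infty$, where $0/0:=0$. Hence
a.s., for some $n_0$,
\[
\sum_{n\ge n_0}\frac{\xi_n^-x^n}{W_{n,+}}<\infty.
\]
If $W_{n,+}$ were bounded, then $W_{n,-}$ would be bounded too, contrary to
\eqref{eq:total}. So $W_{n,+}\to\infty$, and Kronecker's lemma gives
$W_{n,-}/W_{n,+}\to0$. Thus $W_n\to\infty$ a.s.

Suppose $\E H(\xi^-)=\infty$. From \eqref{eq:H2} and $M\ge1$, we obtain
\[
\Prob\{M(y/2)\ge\delta H(y)/2\}\ge1-4\delta\quad\text{for }0<\delta\le t.
\]
By Lemma \ref{Lem:Jeulin},
\[
\sum_{n\ge0}\Prob\{\xi_n^-\ge2Y_n\mid\xi_0,\ldots,\xi_{n-1}\}
=\int M(y/2)\,\Prob\{\xi^-\in{\rm d}y\}=\infty\quad\text{a.s.}
\]
L\'evy's conditional Borel--Cantelli lemma shows that $\xi_n^-\ge2Y_n>0$
infinitely often. For such $n$, we have $W_{n+1,-}\ge2W_{n+1,+}$. By
\eqref{eq:total}, $\liminf W_n=-\infty$ a.s.

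Applying both conclusions to $-\xi$ as well proves the theorem.
\end{proof}

\section{Appendix: Auxiliary Results}

\subsection{Classical Inequalities}

Let $X_1,X_2,\ldots$ be independent real random variables whose sum $S$
converges a.s. Put $Q(X,s):=\sup_a\Prob\{a\le X\le a+s\}$. The
Kolmogorov--Rogozin inequality \cite{Esseen} states that, with an absolute
constant $C$,
\begin{equation}\label{eq:KR}
Q(S,s)\le C\Big(\sum_n\big(1-Q(X_n,s)\big)\Big)^{-1/2},\quad s>0.
\end{equation}
If the $X_n$ are centered and the sum converges in $L^1$, the
Marcinkiewicz--Zygmund inequality \cite[Sect.\ 10.3]{CT} gives
\begin{equation}\label{eq:MZ}
\E|S|\ge c\,\E\Big(\sum_nX_n^2\Big)^{1/2}.
\end{equation}
If the $X_n$ are nonnegative and $r\ge1$, Rosenthal's inequality
\cite{Rosenthal} reads
\begin{equation}\label{eq:Ros}
\E S^r\le C_r\Big((\E S)^r+\sum_n\E X_n^r\Big).
\end{equation}
Harris' inequality \cite{Harris} says that any two events which are decreasing
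in $(X_n)$ are nonnegatively correlated.

For a random vector $Y$ in $\R^2$ and $s>0$, Esseen's inequality
\cite{Esseen}, \cite[Sect.\ 7.3]{TV} states that
\begin{equation}\label{eq:Ess}
\sup_w\Prob\{|Y-w|\le s\}\le Cs^2\int_{|\theta|\le1/s}
|\E e^{i\langle\theta,Y\rangle}|\,{\rm d}\theta.
\end{equation}
Finally, if $E_1,E_2,\ldots$ are events with $\sum_n\Prob(E_n)=\infty$, then
by \cite{KS}
\begin{equation}\label{eq:KS}
\Prob\{E_n\text{ infinitely often}\}\ge\limsup_{n\to\infty}
\frac{(\sum_{k\le n}\Prob(E_k))^2}{\sum_{k,l\le n}\Prob(E_k\cap E_l)}.
\end{equation}

\subsection{An Elementary Fact}

The following is a variant of Jeulin's lemma \cite{Jeulin}.

\begin{Lemma}\label{Lem:Jeulin}
Let $\nu$ be a probability measure on $[0,\infty)$, and let $k\ge0$ satisfy
$\int_{(b,\infty)}k\,{\rm d}\nu=\infty$ for every $b$. Let $(M(y))_{y\ge0}$ be
a nonnegative, jointly measurable process. Suppose that for each
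$\varepsilon>0$ there are $\delta,b>0$ such that
$\Prob\{M(y)\ge\delta k(y)\}\ge1-\varepsilon$ for all $y>b$. Then
$\int M\,{\rm d}\nu=\infty$ a.s.
\end{Lemma}

\begin{proof}
Otherwise, $A:=\{\int M\,{\rm d}\nu\le a\}$ has probability $2\varepsilon>0$
for some $a<\infty$. With the corresponding $\delta$ and $b$, Fubini's theorem
gives
\[
a\ge\int\E M(y)\1_A\,\nu({\rm d}y)
\ge\varepsilon\delta\int_{(b,\infty)}k\,{\rm d}\nu=\infty,
\]
a contradiction.
\end{proof}

\end{document}
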